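# The entropy of a canonical system: two-sided bounds, a least action principle, and a matrix Szegő theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov and Denisov characterized the $2\times2$ canonical systems whose spectral measure has finite logarithmic integral. Their estimate of the entropy has an exponential gap. We give an explicit local functional of the Hamiltonian that is comparable to the entropy with absolute constants, and we find the sharp exponent in their inequality. We also prove an exact variational formula for the entropy of every $2d\times2d$ canonical system. Finally, we extend the explicit criterion, with constants independent of $d$, to systems with comparable characteristic speeds. These include all matrix Dirac systems.

## 1. Introduction

Let $J=\begin{pmatrix}0&-\mathbf 1\\ \mathbf 1&0\end{pmatrix}$, with $d\times d$ blocks. A *Hamiltonian* is a locally integrable function $H:\mathbb R_+\to\mathbb C^{2d\times 2d}$ with $H\ge0$. It is *singular* if $\int_0^\infty\operatorname{tr}H=\infty$. The canonical system is
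$$JM'(t,z)=zH(t)M(t,z),\qquad M(0,z)=\mathbf 1 .$$
For a compact interval $I$ put $\Omega_I=\int_IH$. We write $d\omega=dx/(\pi(1+x^2))$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The letter $C$ denotes absolute constants.

The *scalar case* is the setting of [1]: $d=1$, $H$ is real and singular, $\operatorname{tr}H>0$ a.e., and $H$ is not a scalar function times a fixed rank-one matrix. Let $m$ be the Titchmarsh–Weyl function and $w$ the density of the spectral measure. The entropy is
$$\mathcal K_H=\log\operatorname{Im}m(i)-\int\log w\,d\omega\in[0,\infty].$$
The spectral measure is in the Szegő class exactly when $\mathcal K_H<\infty$.

### 1.1. Known results

Bessonov and Denisov [1], extending [2], proved the following in the scalar case. One has $\mathcal K_H<\infty$ if and only if $\sqrt{\det H}\notin L^1$ and
$$\widetilde{\mathcal K}(H)=\sum_{n\ge0}\big(\det\Omega_{[\eta_n,\eta_{n+2}]}-4\big)<\infty,\qquad \eta_n=\min\Big\{t:\int_0^t\sqrt{\det H}=n\Big\}.$$
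Moreover,
$$c_1\mathcal K_H\le\widetilde{\mathcal K}(H)\le c_2\mathcal K_He^{c_2\mathcal K_H},\tag{1.1}$$
and the exponential factor cannot be removed. For $\det H=1$, the factorization theorems in [1, §3] also describe $\mathcal K_H$ implicitly, up to constants, as an infimum over factorizations. Dynamical characterizations of the Szegő class are given in [3].

Damanik, Eichinger and Yuditskii [5], following Arov and Krein [6], found an exact sum rule for $2\times2$ systems in the Arov gauge. Passing to that gauge requires solving the system at $z=i$, so the rule is not local in $H$.

Langer, Reiffenstein and Woracek [7] determined the logarithmic growth of the $2\times2$ transfer matrix up to multiplicative constants. The entropy measures the excess of this growth over the exponential type, which such estimates do not resolve.

In higher dimensions there are the Szegő theorem for matrix orthogonal polynomials (see [9]) and sufficient conditions for Dirac systems (see [10]). I know of no earlier matrix version of the criterion of [1].

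### 1.2. The scalar case

Put $j=iJ$. For a matrix $A\ge0$, the moduli of the $2d$ eigenvalues of $jA$ are called the *speeds* of $A$. Let $\nu_{\min}(A)$, $\nu_{\max}(A)$ and $\Phi(A)$ be their minimum, maximum and sum. Define
$$\sigma(t)=\nu_{\max}(H(t)),\qquad \xi(I)=\int_I\sigma,\qquad D(I)=\Phi(\Omega_I)-\int_I\Phi(H).$$
The *defect* $D(I)$ is nonnegative, by (2.1) below. In the scalar case,
$$\xi(I)=\int_I\sqrt{\det H},\qquad D(I)=2\sqrt{\det\int_IH}-2\int_I\sqrt{\det H}.$$
Set
$$\mathcal V(H)=\sup\sum_k\log\big(1+D(I_k)\big),$$
where the supremum is over finite families of non-overlapping compact intervals with $\xi(I_k)\le2$.

In the scalar case one explicit sequence of intervals suffices. Let $t_0=0$, and let $t_{n+1}$ be the first $t$ with $\det\Omega_{[t_n,t]}=1$. Put
$$\mathcal G(H)=\sum_{n\ge0}\log\big(1+D([t_n,t_{n+2}])\big),$$
with $\mathcal G(H)=\infty$ if the sequence terminates.

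**Theorem 1.** *In the scalar case the following hold.*

*(a) With values in $[0,\infty]$,*
$$\tfrac1{21}\,\mathcal K_H\le\mathcal G(H)\le2\,\mathcal V(H)\le112\,\mathcal K_H .$$

*(b) If $\sqrt{\det H}\notin L^1$, then*
$$\tfrac43\,\mathcal K_H\le\widetilde{\mathcal K}(H)\le C\,(e^{\mathcal K_H}-1).$$
*For every $k\ge0$ there is $H$ with $\mathcal K_H=k$ and $\widetilde{\mathcal K}(H)=2(e^k-1)$.*

*(c) One has the identity*
$$\mathcal K_H=\min_\gamma\int_0^\infty\Big(\sqrt{(\operatorname{tr}\gamma^{-1}H)^2-\det\gamma'}-2\sqrt{\det H}\Big)dt ,$$
*where $\gamma$ runs over locally absolutely continuous paths of real positive matrices of determinant one.*

Part (a) closes the exponential gap. This cannot be done with any function of the matrices $\Omega_{[\eta_n,\eta_{n+1}]}$ used in [1]; see Example 2. Applied to $yH$, part (a) also estimates the entropy at the point $iy$, uniformly in $y>0$. The numerical constants are not optimized.

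### 1.3. Arbitrary dimension

In the orthonormal coordinates $(v_1-iv_2,\,v_1+iv_2)/\sqrt2$ we have $j=\operatorname{diag}(\mathbf 1,-\mathbf 1)$. Block decompositions refer to these coordinates from now on, except in Section 8. The system reads $Y'=izjHY$, and its solutions satisfy
$$(Y^*jY)'=-2\operatorname{Im}z\;Y^*HY.\tag{1.2}$$

A *Schur function* is an analytic $d\times d$ function $s$ on $\mathbb C_+$ with $\|s\|\le1$. It is a *Weyl function* of $H$ if $Y=M(t,z)\binom{\mathbf 1}{s(z)}$ satisfies $Y^*jY\ge0$ for all $t\ge0$ and $z\in\mathbb C_+$. Put
$$u_s=-\log\det(\mathbf 1-s^*s),\qquad \mathcal K(s)=\int u_s\,d\omega-u_s(i),$$
with $\mathcal K(s)=\infty$ if the integral diverges. If it converges, then $\|s(z)\|<1$ throughout $\mathbb C_+$, by the Poisson formula.

The Titchmarsh–Weyl function is $m=i(\mathbf 1+s)(\mathbf 1-s)^{-1}$, and the matrix spectral density is $w(x)=\operatorname{Im}m(x)$. Since $\mathbf 1-s^*s=(\mathbf 1-s)^*\operatorname{Im}m\,(\mathbf 1-s)$, Lemma 3(a) below gives
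$$\mathcal K(s)=\log\det\operatorname{Im}m(i)-\int\log\det w\,d\omega .$$

Let $\mathcal K_H$ be the infimum of $\mathcal K(s)$ over all Weyl functions of $H$. In the limit point case there is only one Weyl function. This is so in the scalar case by classical Weyl theory [8], so the notation is consistent.

Let $\mathcal P=\{P>0:PjP=j\}$; we call its elements *metrics*. For a locally absolutely continuous path $\gamma$ in $\mathcal P$ put
$$S_\gamma=\gamma^{-1/2}(\gamma jH+Hj\gamma-\gamma')\gamma^{-1/2},\qquad \mathcal L_\gamma=\tfrac12\|S_\gamma\|_1-\Phi(H).$$

**Theorem 2.** *For every $d$ and every Hamiltonian, $\mathcal L_\gamma\ge0$ and*
$$\mathcal K_H=\inf_\gamma\int_0^\infty\mathcal L_\gamma\,dt .$$
*The infimum is attained if the Weyl function is unique.*

We say that $H$ has *$\kappa$-comparable speeds*, where $\kappa\ge1$, if $\nu_{\max}(H)\le\kappa\,\nu_{\min}(H)$ a.e. Both sides may vanish. Every real $2\times2$ Hamiltonian satisfies this with $\kappa=1$. If $\sigma\notin L^1$, put
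$$\eta_n=\min\{t:\xi([0,t])=n\},\qquad \mathcal S(H)=\sum_{n\ge0}D([\eta_n,\eta_{n+2}]).$$

**Theorem 3.** *Let $H$ be a singular $2d\times2d$ Hamiltonian with $\kappa$-comparable speeds. Then $\mathcal K_H<\infty$ if and only if $\sigma\notin L^1$ and $\mathcal S(H)<\infty$. If $\sigma\notin L^1$, then the Weyl function is unique and*
$$\frac{2}{2+\kappa^2}\,\mathcal K_H\le\mathcal S(H)\le224\,(e^{\mathcal K_H/2}-1),\tag{1.3}$$
$$\tfrac1{56}\,\mathcal V(H)\le\mathcal K_H\le C\kappa^2d\;\mathcal V(H).\tag{1.4}$$

The constants in (1.3) do not depend on $d$. The factor $d$ in (1.4) is necessary, and the hypothesis on the speeds cannot be dropped (Examples 3 and 4).

For an application, consider a Dirac system $JY'+qY=zY$ with a Hermitian $2d\times2d$ potential $q\in L^1_{\rm loc}$. Let $N$ be its solution at $z=0$ with $N(0)=\mathbf 1$. Then $N^*JN=J$, and the substitution $Y=NM$ gives a canonical system with $H=N^*N\in\mathcal P$. All speeds equal $1$, and $jHj=H^{-1}$. So Theorem 3 says that the matrix spectral measure is in the Szegő class if and only if
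$$\sum_{n\ge0}\bigg(\Big\|\Big(\int_n^{n+2}H\Big)^{1/2}\Big(\int_n^{n+2}H^{-1}\Big)^{1/2}\Big\|_1-4d\bigg)<\infty .$$

**Ideas taken from elsewhere.** Proposition 5 is the matrix form of the sum rule in [1, 4, 5, 6], and semicontinuity of the entropy is used as in [1, 5]. Lemma 4 is a form of the Krein–de Branges formula; its upper bound follows the conjugation argument in [8]. Partitions with prescribed $\det\Omega_I$ appear in [7]. Lemma 1(c) is a version of a known principle for symplectic eigenvalues [11]. Adapted metrics are a standard way to bound sums of Lyapunov exponents; see [12]. All of these auxiliary statements are proved below.

## 2. Linear algebra

The metrics are exactly the matrices $e^X$ with $X=X^*$ and $jX=-Xj$. The eigenvalues of such an $X$ are $\pm x_1,\dots,\pm x_d$. Hence $\mathcal P$ is closed under real powers, and $\det P=1$ and $P^{1/2}j=jP^{-1/2}$ for $P\in\mathcal P$. For $P\in\mathcal P$ and $A\ge0$ define the *excess*
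$$\mathcal E(P,A)=\operatorname{tr}(P^{-1}A)-\Phi(A).$$

Let $G$ be a constant matrix with $G^*jG=j$. Apply $A\mapsto G^*AG$ to Hamiltonians and metrics, and $Y\mapsto G^{-1}Y$ to solutions. This preserves $\mathcal P$, the differential equation, the speeds, $\mathcal E$ and $\mathcal L_\gamma$. Taking $G=Q^{-1/2}$ turns a given metric $Q$ into $\mathbf 1$. We call this *normalizing $Q=\mathbf 1$*.

It follows that the geometric mean
$$Q\#R=Q^{1/2}(Q^{-1/2}RQ^{-1/2})^{1/2}Q^{1/2}$$
of two metrics is a metric. It satisfies $(Q\#R)Q^{-1}(Q\#R)=R$. So after normalizing $Q\#R=\mathbf 1$ we have $R=Q^{-1}$.

Write $A_\circ=\frac12(A+jAj)$ for the block diagonal part of $A$, and $A_\times=A-A_\circ$.

**Lemma 1.** *Let $A\ge0$ and $\varepsilon=\mathcal E(\mathbf 1,A)$. Then $\varepsilon\ge0$, and:*

*(a) $\nu_{\min}\mathbf 1\le A_\circ\le(\nu_{\max}+\varepsilon/2)\mathbf 1$ and $\nu_{\max}\le\|A_\circ\|$. Also $A\le(2\nu_{\max}+\mathcal E(P,A))P$ for all $P\in\mathcal P$.*

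*(b) $2\|A_\times\|_2^2\le\varepsilon(\varepsilon+4\nu_{\max})$.*

*(c) $\Phi(A)=\inf_{P\in\mathcal P}\operatorname{tr}(P^{-1}A)$. If $A>0$, the infimum is attained at a metric $\widehat A$, and normalizing $\widehat A=\mathbf 1$ makes $A$ block diagonal.*

*(d) If $A>0$, then $jAj\ge\nu_{\min}^2A^{-1}$ and $\nu_{\min}|y^*jy|\le y^*Ay$ for all vectors $y$.*

*Proof.* Split $A^{1/2}=(B_1\;B_2)$ into two groups of $d$ columns. The matrix
$$T=A^{1/2}jA^{1/2}=B_1B_1^*-B_2B_2^*$$
has the same eigenvalues as $jA$. At most $d$ of them are positive and at most $d$ are negative. List them as
$$\nu_1^+\ge\dots\ge\nu_d^+\ge0\ge-\nu_d^-\ge\dots\ge-\nu_1^- .$$
Since $-B_2B_2^*\le T\le B_1B_1^*$, the ordered eigenvalues of $A_{11}=B_1^*B_1$ and $A_{22}=B_2^*B_2$ have the form $\nu_k^++\varepsilon_k^+$ and $\nu_k^-+\varepsilon_k^-$, with $\varepsilon_k^\pm\ge0$. The identity $\operatorname{tr}T=\operatorname{tr}A_{11}-\operatorname{tr}A_{22}$ gives
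$$\sum_k\varepsilon_k^+=\sum_k\varepsilon_k^-=\varepsilon/2 .$$
This proves $\varepsilon\ge0$ and the first two claims of (a). The last claim follows from $A\le2A_\circ$ after normalizing $P=\mathbf 1$.

For (b), use $\operatorname{tr}T^2=\|A_\circ\|_2^2-\|A_\times\|_2^2$. It gives
$$\|A_\times\|_2^2=\sum_{k,\pm}\varepsilon_k^\pm(\varepsilon_k^\pm+2\nu_k^\pm)\le\varepsilon^2/2+2\nu_{\max}\varepsilon .$$

By normalization, $\mathcal E(P,A)\ge0$ for all $P$. If $A>0$, then $j=A^{1/2}T^{-1}A^{1/2}$. Hence $\widehat A=A^{1/2}|T|^{-1}A^{1/2}$ is a metric with $\mathcal E(\widehat A,A)=0$, and block diagonality follows from (b). For non-invertible $A$, use $A\le A+\delta\mathbf 1$ and the continuity of $\Phi$. This proves (c).

Part (d) follows from $T^2\ge\nu_{\min}^2\mathbf 1$ and $j=A^{1/2}T^{-1}A^{1/2}$. ∎

By (c),
$$D(I)=\inf_{Q\in\mathcal P}\int_I\mathcal E(Q,H)\,dt,\tag{2.1}$$
and the infimum is attained at $\widehat\Omega_I$ if $\Omega_I>0$. Moreover,
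$$\int_I\nu_{\min}(H)\le\nu_{\min}(\Omega_I),\qquad \nu_{\max}(\Omega_I)\le\xi(I)+\tfrac12D(I).\tag{2.2}$$
For the first inequality we may assume $\Omega_I>0$. Normalize $\widehat\Omega_I=\mathbf 1$. Then $\Omega_I=\int_IH_\circ$, its speeds are its eigenvalues, and (a) applies. For the second, normalize an arbitrary $Q=\mathbf 1$. By (a),
$$\nu_{\max}(\Omega_I)\le\int_I\|H_\circ\|\le\xi(I)+\tfrac12\int_I\mathcal E(Q,H).$$
Now take the infimum over $Q$.

A *positive frame* is a $2d\times d$ matrix $Y$ with $Y^*jY>0$. For such a $Y$, the matrix $E=Y(Y^*jY)^{-1}Y^*j$ is the $j$-orthogonal projection onto $\operatorname{ran}Y$, and $j$ is negative definite on $\ker E$. Hence $P_Y=j(2E-\mathbf 1)$ is a metric, and
$$P_YY=jY,\qquad P_Y^{-1}+j=2Y(Y^*jY)^{-1}Y^*.\tag{2.3}$$
Every metric $Q$ arises in this way, from $Y=Q^{-1/2}\binom{\mathbf 1}0$. Put
$$\Delta(Y,Q)=\log\det(Y^*QY)-\log\det(Y^*jY).$$
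Since $Q\ge j$, we have $\Delta\ge0$. Also $\Delta(Y,P_Y)=0$. Both $P_Y$ and $\Delta(Y,Q)$ depend on $Y$ only through its range.

A *positive solution* on an interval is a solution of $Y'=-jHY$, the system at $z=i$, that consists of positive frames.

**Lemma 2.** *If $Y$ is a positive solution and $P=P_Y$, then*
$$(\log\det Y^*jY)'=-\operatorname{tr}\big((P^{-1}+j)H\big),\qquad P'=PjHjP-H.\tag{2.4}$$

*Proof.* The first formula follows from (1.2) and (2.3). For the second, $U=Y(Y^*jY)^{-1}Y^*$ satisfies $U'=2UHU-jHU-UHj$. Since $P^{-1}=2U-j$, this gives $(P^{-1})'=P^{-1}HP^{-1}-jHj$. ∎

## 3. The sum rule

**Lemma 3.** *(a) If $f$ is an analytic matrix function with $\|f(z)\|<1$ in $\mathbb C_+$, then $\log|\det(\mathbf 1+f)|$ is the Poisson integral of its boundary values.*

*(b) $\mathcal K(s)\ge0$ for every Schur function $s$. If Schur functions $s_n$ converge to $s$ locally uniformly and $\|s(i)\|<1$, then $\mathcal K(s)\le\liminf\mathcal K(s_n)$.*

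*Proof.* Map $\mathbb C_+$ onto the unit disc, with $i\mapsto0$. The analytic function $\operatorname{tr}\log(\mathbf 1+f)$ has bounded imaginary part, so it belongs to the Hardy space $H^2$. This gives (a).

The function $c\mapsto-\log\det(\mathbf 1-c^*c)$ is convex and nonnegative on contractions. By Jensen's inequality, $u_s$ is at most the Poisson integral of its boundary values. Hence $\mathcal K(s)\ge0$, and the mean of $u_{s_n}$ over the circle of radius $r<1$ is at most $\int u_{s_n}d\omega$. Let $n\to\infty$ and then $r\to1$, using Fatou's lemma. ∎

For $I=[a,b]$ put $W=W_I(z)=M(a,z)M(b,z)^{-1}$, so that $Y(a)=WY(b)$ for every solution. Let $\operatorname{Im}z\ge0$. By (1.2), $W^*jW\ge j$, with equality for real $z$. Also $WjW^*\ge j$, because $\partial_b(WjW^*)=2\operatorname{Im}z\,WjHjW^*$.

The upper left blocks of these two inequalities show that $W_{11}$ is invertible and
$$\|W_{21}W_{11}^{-1}\|<1,\qquad\|W_{11}^{-1}W_{12}\|<1,\qquad h:=\log|\det W_{11}|\ge0 .$$
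The function $h$ is harmonic in $\mathbb C_+$ and continuous up to $\mathbb R$. Its Herglotz representation gives
$$h(i)=\tau(I)+\int h\,d\omega,\qquad \tau(I):=\lim_{y\to\infty}\frac{h(iy)}y=\inf_{y>0}\frac{h(iy)}y.\tag{3.1}$$

**Lemma 4.** $2\tau(I)=\int_I(\Phi(H)+\operatorname{tr}jH)\,dt$.

*Proof.* If $W$ and $\widetilde W$ correspond to adjacent intervals, then
$$(W\widetilde W)_{11}=W_{11}\big(\mathbf 1+W_{11}^{-1}W_{12}\widetilde W_{21}\widetilde W_{11}^{-1}\big)\widetilde W_{11}.$$
By Lemma 3(a), $\tau$ is therefore additive.

Fix $c$ with $\|c\|<1$, and let $Y$ be the solution at $z=iy$ with $Y(b)=\binom{\mathbf 1}c$. The upper block of $Y(a)$ is $Y_1=W_{11}(\mathbf 1+W_{11}^{-1}W_{12}c)$, and $Y_1^*Y_1\le Y(a)^*Y(a)\le2Y_1^*Y_1$. Therefore
$$2\tau(I)=\lim_{y\to\infty}y^{-1}\log\det Y(a)^*Y(a).$$
This holds for every fixed positive frame $Y(b)$, so $\tau$ is invariant under normalization.

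If $\Pi$ is the orthogonal projection onto $\operatorname{ran}Y(t)$, then
$$-(\log\det Y^*Y)'=2y\operatorname{tr}(\Pi jH_\circ)\le2y\operatorname{tr}H_{11}=y\operatorname{tr}((\mathbf 1+j)H).$$
By invariance, $2\tau(I)\le\operatorname{tr}((Q^{-1}+j)\Omega_I)$ for all $Q\in\mathcal P$. Lemma 1(c) gives
$$2\tau(I)\le\Phi(\Omega_I)+\operatorname{tr}j\Omega_I.\tag{3.2}$$
Equality holds if $H$ is constant and positive definite on $I$. Indeed, we can then make $H$ block diagonal, and $W_{11}(iy)=\exp(y|I|H_{11})$.

Let $H_n$ be the step function obtained by averaging $H$ over $2^n$ equal subintervals of $I$. Then $H_n\to H$ in $L^1(I)$. The functional $\int_I\Phi(H)$ is $L^1$-continuous, since $\Phi$ is continuous and $0\le\Phi\le\operatorname{tr}$. Additivity and (3.2) now give the upper bound for $2\tau(I)$.

For the lower bound, note that the lemma holds for the step functions $H_n+\frac1n\mathbf 1$. By (3.1), $\tau(I)$ is an infimum of $L^1$-continuous functionals of $H$, so it is upper semicontinuous. Letting $n\to\infty$ gives the lower bound. ∎

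**Proposition 5.** *Let $s$ be a Schur function such that $Y=M\binom{\mathbf 1}s$ satisfies $Y^*jY\ge0$ at $t=T$ for all $z\in\mathbb C_+$. Then $s_T=Y_2(T,\cdot)Y_1(T,\cdot)^{-1}$ is a Schur function, and $\mathcal K(s)$ is finite if and only if $\mathcal K(s_T)$ is. In that case $Y(\cdot,i)$ is a positive solution on $[0,T]$, and with $P=P_{Y(\cdot,i)}$,*
$$\mathcal K(s)=\mathcal K(s_T)+\int_0^T\mathcal E(P,H)\,dt.$$

*Proof.* At $t=T$ the matrix $Y$ has rank $d$ and $Y_2^*Y_2\le Y_1^*Y_1$. So $Y_1$ is invertible and $s_T$ is a Schur function. With $W=W_{[0,T]}$ we have
$$\binom{\mathbf 1}sF=W\binom{\mathbf 1}{s_T},\qquad F=Y_1(T,\cdot)^{-1}=W_{11}(\mathbf 1+W_{11}^{-1}W_{12}s_T).$$
By (3.1) and Lemma 3(a), $\log|\det F|\in L^1(\omega)$ and
$$\log|\det F(i)|=\tau([0,T])+\int\log|\det F|\,d\omega .$$
On the real line $W^*jW=j$, so
$$u_s=u_{s_T}+2\log|\det F|\quad\text{a.e. on }\mathbb R .$$
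This proves the claim about finiteness. In the finite case $\|s_T(i)\|<1$, so $Y(\cdot,i)$ is positive on $[0,T]$ by (1.2). Integrating the first formula in (2.4) gives
$$u_s(i)=u_{s_T}(i)+2\log|\det F(i)|-\int_0^T\operatorname{tr}((P^{-1}+j)H)\,dt .$$
Combine the last three displays with Lemma 4. ∎

In particular, a Weyl function $s$ of finite entropy gives a positive solution $Y$ on $\mathbb R_+$ with
$$\int_0^\infty\mathcal E(P_Y,H)\,dt\le\mathcal K(s).\tag{3.3}$$

## 4. The least action principle

Let $\gamma$ be a path in $\mathcal P$. Put $\widetilde H=\gamma^{-1/2}H\gamma^{-1/2}$ and $\Gamma=\gamma^{-1/2}\gamma'\gamma^{-1/2}$. Differentiating $\gamma j\gamma=j$ shows that $j\Gamma=-\Gamma j$. Thus
$$S_\gamma=2j\widetilde H_\circ-\Gamma,\qquad jS_\gamma+S_\gamma j=4\widetilde H_\circ\ge0,\qquad\operatorname{tr}S_\gamma=2\operatorname{tr}jH.\tag{4.1}$$
In particular $\|S_\gamma\|_1\ge\operatorname{tr}(jS_\gamma)=2\operatorname{tr}\widetilde H$, so $\mathcal L_\gamma\ge\mathcal E(\gamma,H)\ge0$.

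Let $Y$ be a positive solution, and let $\Pi$ be the orthogonal projection onto $\operatorname{ran}\gamma^{1/2}Y$. Since $(Y^*\gamma Y)'=-Y^*\gamma^{1/2}S_\gamma\gamma^{1/2}Y$, we have $(\log\det Y^*\gamma Y)'=-\operatorname{tr}\Pi S_\gamma$. Together with (2.4) and (4.1), this gives
$$\frac d{dt}\Delta(Y,\gamma)=\operatorname{tr}(P_Y^{-1}H)-\tfrac12\operatorname{tr}\big((2\Pi-\mathbf 1)S_\gamma\big)\ \ge\ \mathcal E(P_Y,H)-\mathcal L_\gamma.\tag{4.2}$$
Equality holds if $S_\gamma$ commutes with $\Pi$, is nonnegative on $\operatorname{ran}\Pi$, and is nonpositive on $\ker\Pi$.

For $I=[a,b]$ and $Q,R\in\mathcal P$ define the *cost*
$$\mathcal C(I;Q,R)=\sup_Y\Big\{\Delta(Y(a),Q)+\int_I\mathcal E(P_Y,H)\,dt-\Delta(Y(b),R)\Big\},$$
where $Y$ runs over positive solutions on $I$. Choosing $Y$ with $P_{Y(b)}=R$ shows that $\mathcal C\ge0$.

**Lemma 6.** *(a) $\mathcal C(I;Q,R)\le\int_I\mathcal L_\gamma$ for every path $\gamma$ on $I$ from $Q$ to $R$.*

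*(b) $\mathcal C(I;Q,R)\le2d\log\|Q^{1/2}W_I(i)R^{-1/2}\|$.*

*(c) If $0=a_0<a_1<\dots\to\infty$ and $Q_n\in\mathcal P$, then*
$$\mathcal K_H\le\sum_{n\ge0}\mathcal C([a_n,a_{n+1}];Q_n,Q_{n+1}).$$

*Proof.* Part (a) follows by integrating (4.2). By (2.4), the expression in braces equals
$$\log\frac{\det Y(a)^*QY(a)}{\det Y(b)^*RY(b)}-\int_I(\Phi(H)+\operatorname{tr}jH)\,dt .$$
The integrand is nonnegative, and (b) follows.

For (c), assume that the sum $\Sigma$ is finite. Fix $N$, and choose a positive frame $\binom{\mathbf 1}c$ whose metric is $Q_N$. Define a Schur function $s^N$ by requiring that $\binom{\mathbf 1}{s^N(z)}$ and $W_{[0,a_N]}(z)\binom{\mathbf 1}c$ have the same range. Apply Proposition 5 with $T=a_N$. Here $(s^N)_T=c$ is constant and has entropy zero. Summing the inequalities that define the costs gives
$$\Delta\Big(\binom{\mathbf 1}{s^N(i)},Q_0\Big)+\mathcal K(s^N)\le\Sigma .$$
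The first term is nonnegative and is at least $u_{s^N}(i)-d\log\|Q_0^{-1}\|$. Hence $\mathcal K(s^N)\le\Sigma$ and $\sup_N\|s^N(i)\|<1$.

By Montel's theorem a subsequence converges locally uniformly. Each $s^N$ satisfies the Weyl condition for $t\le a_N$, so the limit $s$ is a Weyl function. Lemma 3(b) gives $\mathcal K(s)\le\Sigma$. ∎

The same construction with $c=0$ shows that a Weyl function always exists.

**Proof of Theorem 2.** Parts (a) and (c) of Lemma 6, with $Q_n=\gamma(n)$, give $\mathcal K_H\le\int_0^\infty\mathcal L_\gamma$ for every $\gamma$. It remains to construct, for each Weyl function $s$ of finite entropy, a path with $\int_0^\infty\mathcal L_\gamma\le\mathcal K(s)$.

Let $Y$ be as in (3.3), and put $P=P_Y$. Let $Z$ solve $Z'=-jHZ$ with $Z(0)=P(0)^{-1/2}\binom0{\mathbf 1}$. By (1.2), $Z^*jZ\le-\mathbf 1$ for all $t\ge0$. Put
$$R=j\big(\mathbf 1-2Z(Z^*jZ)^{-1}Z^*j\big).$$
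This is the metric associated with the $j$-orthogonal complement of $\operatorname{ran}Z$. It satisfies $RZ=-jZ$ and $R(0)=P(0)$. Take
$$\gamma=P\#R .$$
This path is locally absolutely continuous, and $\gamma(0)=P(0)$.

We claim that $Y^*\gamma Z=0$ for all $t$. Fix $t$ and normalize $\gamma(t)=\mathbf 1$. Then $R=P^{-1}$, so $Z=-PjZ$. Since $Y^*P=Y^*j$, we get $Y^*Z=-Y^*Z$, which proves the claim.

Differentiating the claim gives $Y^*\gamma^{1/2}S_\gamma\gamma^{1/2}Z=0$ a.e. Thus the ranges of $\gamma^{1/2}Y$ and $\gamma^{1/2}Z$ are orthogonal complements, and both are invariant under $S_\gamma$. The form $j$ is positive definite on the first and negative definite on the second. If $S_\gamma v=\lambda v$, then $\lambda\,v^*jv\ge0$ by (4.1). So $S_\gamma\ge0$ on the first range and $S_\gamma\le0$ on the second.

Equality therefore holds in (4.2). Since $\Delta(Y(0),\gamma(0))=0$, we obtain for every $T$
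$$\int_0^T\mathcal L_\gamma=\int_0^T\mathcal E(P,H)-\Delta(Y(T),\gamma(T))\le\mathcal K(s).\qquad∎$$

## 5. The entropy controls the defects

This section needs no assumption on the speeds.

**Lemma 7.** *Let $Y$ be a positive solution on $I=[a,b]$, where $\xi(I)\le2$. Put $P=P_Y$ and $k=\int_I\mathcal E(P,H)$. Then*
$$D(I)\le112\,(e^{k/2}-1),\qquad \log(1+D(I))\le56\,k .$$

*Proof.* Put
$$\varepsilon=\mathcal E(P,H),\qquad \rho=2\sigma+\varepsilon,\qquad r=\tfrac12\int_I\rho\le2+k/2 .$$
Choose $c\in I$ with $\int_a^c\rho=r$. Let $Q=P(c)$ and $\delta(t)=\operatorname{tr}(Q^{-1}P(t))-2d$.

Fix $t$, normalize $P(t)=\mathbf 1$, and write $Q^{-1}=e^X$. Then $\cosh X$ is block diagonal and $\sinh X$ is block off-diagonal. By (2.4), $P'(t)=-2H_\times$. Hence
$$\delta=\operatorname{tr}(\cosh X-\mathbf 1)\ge0,\qquad\delta'=-2\operatorname{tr}(\sinh X\,H_\times).$$
Lemma 1(a) gives
$$\mathcal E(Q,H)=\varepsilon+\operatorname{tr}((\cosh X-\mathbf 1)H_\circ)-\tfrac12\delta'\le\varepsilon+\tfrac12\rho\delta-\tfrac12\delta'.\tag{5.1}$$

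The eigenvalues of $X$ come in pairs $\pm x_l$, so $\cosh x_l-1\le\delta/2$ for each $l$. It follows that $\|\sinh X\|_2^2\le\delta(2+\delta/2)$. By Lemma 1(b) and Cauchy–Schwarz,
$$|\delta'|\le\sqrt{\delta(\delta+4)}\,\sqrt{\varepsilon(\varepsilon+4\sigma)} .$$
Since $\delta(c)=0$, integration gives
$$\delta(t)\le2(\cosh v(t)-1),\qquad v(t)=\Big|\int_c^t\sqrt{\varepsilon(\varepsilon+4\sigma)}\Big| .$$
(To justify this at zeros of $\delta$, differentiate $\operatorname{arcosh}(1+\alpha+\delta/2)$ and let $\alpha\downarrow0$.) Now (2.1) and (5.1) yield
$$D(I)\le k+\int_I\rho\,(\cosh v-1)\,dt+\cosh v(a)-1.\tag{5.2}$$

If $k\le1$, then $v^2\le k(k+8)\le9k$ by Cauchy–Schwarz, and $\int_I\rho\le5$. So
$$D(I)\le k+6(\cosh3-1)k\le56k\le112(e^{k/2}-1).$$

If $k>1$, use $v(t)\le|\int_c^t\rho|$ and $k\le2r$ in (5.2). This gives
$$D(I)\le2\sinh r+\cosh r-1\le\tfrac32e^r\le12e^{k/2}\le112(e^{k/2}-1).$$

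The second claim follows from Bernoulli's inequality $1+112(x-1)\le x^{112}$ with $x=e^{k/2}$. ∎

Lemma 7 and (3.3) show that every Hamiltonian satisfies
$$\mathcal V(H)\le56\,\mathcal K_H.\tag{5.3}$$

## 6. The defects control the costs

Fix $I=[a,b]$ and $Q,R\in\mathcal P$, and put
$$\beta=\int_I\big(\mathcal E(Q,H)+\mathcal E(R,H)\big)dt .$$
The first estimate is efficient for small $\beta$.

**Lemma 8.** *If $H$ has $\kappa$-comparable speeds and $\xi=\xi(I)>0$, then*
$$\mathcal C(I;Q,R)\le\Big(1+\frac{\kappa^2}{2\xi^2}\Big)\beta .$$

*Proof.* Normalize $Q\#R=\mathbf 1$, so that $Q=e^{-X}$ and $R=e^X$. By Lemma 1(a),
$$\mathcal E(Q,H)+\mathcal E(R,H)=2\mathcal E(\mathbf 1,H)+2\operatorname{tr}((\cosh X-\mathbf 1)H_\circ)\ge\frac\sigma\kappa\|X\|_2^2 .$$
Hence $\xi\|X\|_2^2\le\kappa\beta$.

Take $\gamma=e^{\theta X}$ with $\theta(t)=-1+\frac2\xi\int_a^t\sigma$. By convexity in $\theta$,
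$$\mathcal E(\gamma,H)\le\mathcal E(Q,H)+\mathcal E(R,H).$$
By (4.1), $S_\gamma=jA-\theta'X$, where $A=2\widetilde H_\circ\ge(2\sigma/\kappa)\mathbf 1$. Where $\sigma>0$,
$$\|S_\gamma\|_1\le\|A^{1/2}\|_2\|A^{-1/2}S_\gamma\|_2\le\tfrac12\operatorname{tr}(A+A^{-1}S_\gamma^2)=\operatorname{tr}A+\tfrac12\theta'^2\operatorname{tr}(A^{-1}X^2).$$
The cross terms vanish because $A$ commutes with $j$ and $\operatorname{tr}jX=0$. Thus
$$\mathcal L_\gamma\le\mathcal E(\gamma,H)+\frac{\kappa\sigma}{2\xi^2}\|X\|_2^2 .$$
This also holds a.e. where $\sigma=0$, since there $\theta'=0$. Integrate and apply Lemma 6(a). ∎

For large $\beta$ we need a logarithmic bound. Let $\mathcal V_I$ be defined like $\mathcal V(H)$, using only subintervals of $I$.

**Lemma 9.** *Suppose that $\xi(I)\le1$ and $\nu_{\min}(\Omega_I)\ge1/\kappa$. Then*
$$\mathcal C(I;Q,R)\le2d\log\big((2+\beta)(\kappa+\Lambda)\big),\qquad \Lambda=16e^{4\mathcal V_I}.$$
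*If also $\nu_{\max}(\Omega_I)\le1$, one may take $\Lambda=2$.*

*Proof.* Define $B:\mathbb C^{2d}\to L^2(I;\mathbb C^{2d})$ and a Volterra operator $V$ on $L^2(I;\mathbb C^{2d})$ by
$$(Bx)(t)=H(t)^{1/2}x,\qquad(Vf)(t)=H(t)^{1/2}j\int_t^bH^{1/2}f .$$
Then
$$B^*B=\Omega_I,\qquad V+V^*=BjB^*,\qquad \|BjB^*\|=\nu_{\max}(\Omega_I).$$
If $y'=-jHy$, then $f=H^{1/2}y$ satisfies $f=By(b)+Vf$, and $y(a)=y(b)+jB^*f$. Therefore
$$W_I(i)=\mathbf 1+jB^*(\mathbf 1-V)^{-1}B .$$

By Lemma 1(a), $\Omega_I\le(2+\beta)Q$ and $\Omega_I\le(2+\beta)R$. By Lemma 1(d),
$$\kappa^{-2}\Omega_I^{-1}\le j\Omega_Ij\le(2+\beta)Q^{-1}.$$
Hence $Q\le\kappa^2(2+\beta)\Omega_I\le\kappa^2(2+\beta)^2R$. Using $Q^{1/2}j=jQ^{-1/2}$, we obtain
$$\|Q^{1/2}W_I(i)R^{-1/2}\|\le(2+\beta)\big(\kappa+\|(\mathbf 1-V)^{-1}\|\big).$$
By Lemma 6(b), it remains to show that $\|(\mathbf 1-V)^{-1}\|\le\Lambda$.

If $\nu_{\max}(\Omega_I)\le1$, then $\operatorname{Re}(\mathbf 1-V)\ge\frac12$, so $\|(\mathbf 1-V)^{-1}\|\le2$.

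In general, cut $I$ into consecutive intervals $E_1,\dots,E_p$ with $\nu_{\max}(\Omega_{E_l})=1$ for $l<p$ and $\nu_{\max}(\Omega_{E_p})\le1$. This is possible because $\nu_{\max}$ is continuous and at most the trace. For $l<p$, (2.2) gives
$$1\le\xi(E_l)+\min\{1,\tfrac12D(E_l)\}\le\xi(E_l)+\log(1+D(E_l)).$$
Summing over $l$ gives $p\le2+\mathcal V_I$.

With respect to $\bigoplus_lL^2(E_l)$, the operator $V$ is block upper triangular. By the case already treated, $G_l=(\mathbf 1-V_{ll})^{-1}$ has norm at most $2$. For $k<l$ put $E_{kl}=E_k\cup\dots\cup E_l$. Then $V_{kl}$ is a block of the operator $BjB^*$ associated with $E_{kl}$. So, by (2.2),
$$\|V_{kl}\|\le\nu_{\max}(\Omega_{E_{kl}})\le1+D(E_{kl}).$$

Now expand
$$(\mathbf 1-V)^{-1}=\sum_{r\ge0}\ \sum_{k_0<\dots<k_r}G_{k_0}V_{k_0k_1}G_{k_1}\cdots V_{k_{r-1}k_r}G_{k_r}.$$
In each term, the intervals $E_{k_{n-1}k_n}$ with even $n$ do not overlap, and neither do those with odd $n$. So each term has norm at most $2^pe^{2\mathcal V_I}$. There are fewer than $2^p$ terms. Hence
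$$\|(\mathbf 1-V)^{-1}\|\le4^pe^{2\mathcal V_I}\le16e^{4\mathcal V_I}.\qquad∎$$

## 7. Proofs of Theorems 3 and 1

Both proofs use the following construction. Let $0=a_0<a_1<\dots\to\infty$, put $I_n=[a_n,a_{n+1}]$, and assume $\Omega_{I_n}>0$ for all $n$. For $n\ge0$ define
$$D_n=D(I_n\cup I_{n+1}),\qquad Q_{n+1}=\widehat\Omega_{I_n\cup I_{n+1}},\qquad Q_0=Q_1,$$
$$\beta_n=\int_{I_n}\big(\mathcal E(Q_n,H)+\mathcal E(Q_{n+1},H)\big)dt,\qquad\mathcal C_n=\mathcal C(I_n;Q_n,Q_{n+1}).$$
By (2.1), $D_n=\int_{I_n\cup I_{n+1}}\mathcal E(Q_{n+1},H)$. In particular $\beta_0\le2D_0$, and $\beta_n\le D_{n-1}+D_n$ for $n\ge1$. Together with Lemma 6(c), this gives
$$\mathcal K_H\le\sum_n\mathcal C_n,\qquad \frac{\beta_0}2+\sum_{n\ge1}\beta_n=\sum_nD_n,\qquad\sum_n\log(1+\beta_n)\le3\sum_n\log(1+D_n).\tag{7.1}$$

### Proof of Theorem 3

*Necessity of $\sigma\notin L^1$.* Suppose that $\mathcal K_H<\infty$ and $\sigma\in L^1$. Take $P=P_Y$ as in (3.3). Then $\rho=2\sigma+\mathcal E(P,H)$ is integrable, and $H\le\rho P$ by Lemma 1(a). By (2.4),
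$$P'\le PjHjP\le\rho P .$$
So $P$ is bounded and $H$ is integrable, which contradicts singularity. Assume from now on that $\sigma\notin L^1$.

*Uniqueness.* This step uses only $\int_0^\infty\nu_{\min}(H)=\infty$. Fix $z\in\mathbb C_+$, and let $\mathcal N$ be the space of initial values of vector solutions with $\int_0^\infty y^*Hy<\infty$. For such a solution, $y^*jy$ decreases to a finite limit by (1.2). The limit is zero by Lemma 1(d). Thus $j\ge0$ on $\mathcal N$, and $\dim\mathcal N\le d$. For every Weyl function $s$, (1.2) shows that the graph of $s(z)$ lies in $\mathcal N$. So the graph equals $\mathcal N$, and $s$ is unique.

*Lower bounds for the entropy.* The left inequality in (1.4) is (5.3). Now take $a_n=\eta_n$. Then $\xi(I_n)=1$, and $\nu_{\min}(\Omega_{I_n})\ge1/\kappa$ by (2.2).

Suppose $\mathcal K_H<\infty$, and put $k_n=\int_{I_n\cup I_{n+1}}\mathcal E(P_Y,H)$. Lemma 7 and (3.3) give
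$$D_n\le112(e^{k_n/2}-1),\qquad\sum_{n\text{ even}}k_n\le\mathcal K_H,\qquad\sum_{n\text{ odd}}k_n\le\mathcal K_H.\tag{7.2}$$
The function $e^x-1$ is superadditive on $\mathbb R_+$, so the right inequality in (1.3) follows.

*Upper bounds for the entropy.* Lemma 8 gives $\mathcal C_n\le(1+\kappa^2/2)\beta_n$. For $n=0$, the constant path gives $\mathcal C_0\le\beta_0/2$. By (7.1),
$$\mathcal K_H\le(1+\kappa^2/2)\,\mathcal S(H).$$
This completes (1.3), and with it the finiteness criterion.

For (1.4), use Lemma 8 when $\beta_n\le1$ and Lemma 9 when $\beta_n>1$. In both cases
$$\mathcal C_n\le C\kappa^2d\,\big(\log(1+\beta_n)+\mathcal V_{I_n}\big).$$
We have $\sum_n\mathcal V_{I_n}\le\mathcal V(H)$. Splitting by the parity of $n$ gives $\sum_n\log(1+D_n)\le2\mathcal V(H)$. Now (7.1) proves the right inequality in (1.4). ∎

### Proof of Theorem 1

Here $d=\kappa=1$, and both speeds of a real matrix $A\ge0$ equal $\sqrt{\det A}$.

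**(a)** The last inequality is (5.3). Note that $\xi([t_n,t_{n+1}])\le1$ by (2.2).

Suppose first that the sequence terminates at $t_n$, so that $\det\Omega_{[t_n,T]}<1$ for all $T$. The trace of $\Omega_{[t_n,T]}$ tends to infinity and its smaller eigenvalue is nondecreasing. So that eigenvalue is always zero. Hence $H$ has a fixed null vector on $[t_n,\infty)$, and $\sigma=0$ there. The assumptions of the scalar case force $n\ge1$.

The intervals $[t_{n-1},T]$ then have $\xi\le1$, and $\det\Omega_{[t_{n-1},T]}\to\infty$. Thus $\mathcal V(H)=\infty$, and all quantities in (a) are infinite.

If the sequence does not terminate, then $t_n\to\infty$, because $\operatorname{tr}\Omega_{[t_n,t_{n+1}]}\ge2$. Splitting by parity gives $\mathcal G(H)\le2\mathcal V(H)$. Apply the construction above with $a_n=t_n$. There are two cases.

- If $\beta_n\le1$, then $2-2\xi(I_n)=D(I_n)\le\beta_n/2$, so $\xi(I_n)\ge3/4$. Lemma 8 gives $\mathcal C_n\le2\beta_n$.
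- If $\beta_n>1$, Lemma 9 with $\Lambda=2$ gives $\mathcal C_n\le2\log(3(2+\beta_n))$.

In both cases $\mathcal C_n\le7\log(1+\beta_n)$. By (7.1), $\mathcal K_H\le21\,\mathcal G(H)$.

**(b)** With $a_n=\eta_n$ we have
$$\det\Omega_{[\eta_n,\eta_{n+2}]}-4=2D_n+D_n^2/4 .$$
Hence $\widetilde{\mathcal K}(H)\ge2\mathcal S(H)\ge\frac43\mathcal K_H$ by (1.3). By (7.2), the $n$-th term is at most $C(e^{k_n}-1)$, and superadditivity gives the upper bound. Sharpness is Example 1 below.

**(c)** In the original coordinates, $\mathcal P$ consists of the real positive matrices of determinant one. Since $H$ is real, $\operatorname{tr}jH=0$, so $2\widetilde H_\circ=\operatorname{tr}(\gamma^{-1}H)\,\mathbf 1$. Also $\Gamma^2=-(\det\gamma')\mathbf 1$. By (4.1),
$$S_\gamma^2=\big((\operatorname{tr}\gamma^{-1}H)^2-\det\gamma'\big)\mathbf 1 .$$
So (c) is a special case of Theorem 2. ∎

## 8. Examples

Matrices in this section are written in the original coordinates. Note that $D(I)=0$ if $H$ is constant on $I$. Defects and the entropies of Weyl functions are additive under direct sums.

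**Example 1: the exponent is sharp.** This Hamiltonian comes from [1]. Let $H=\operatorname{diag}(1,0)$ on $[0,L]$ and $H=\mathbf 1$ afterwards. Then $m(z)=i/(1-izL)$, so
$$\mathcal K_H=-\log(1+L)+\int\log(1+L^2x^2)\,d\omega=\log(1+L).$$
On the other hand, $\widetilde{\mathcal K}(H)=2L=2(e^{\mathcal K_H}-1)$.

**Example 2: the grid $\eta_n$ is not enough.** Let $L\in\mathbb N$, and let $H_1=H_2=\mathbf 1$ on $[2L,\infty)$. Let $H_1=\operatorname{diag}(1,0)$ on $[0,L]$ and $H_1=\operatorname{diag}(0,1)$ on $[L,2L]$. Let $H_2$ alternate between these two matrices on the unit intervals of $[0,2L]$.

The two Hamiltonians have the same points $\eta_n$ and the same matrices $\Omega_{[\eta_n,\eta_{n+1}]}$. Since $H_1$ has only two jumps, $\mathcal V(H_1)\le2\log(2L+5)$. The intervals $[2n,2n+2]$ give $\mathcal V(H_2)\ge L\log3$. By Theorem 1(a), $\mathcal K_{H_2}/\mathcal K_{H_1}\to\infty$ as $L\to\infty$.

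**Example 3: the factor $d$ in (1.4) is necessary.** Take the direct sum of $d$ copies of Example 1. Then $\kappa=1$ and $\mathcal K_H=d\log(1+L)$. There is only one jump, so
$$\mathcal V(H)\le\log\big(1+2d\sqrt{2L+4}\big).$$
Hence $\liminf_{L\to\infty}\mathcal K_H/\mathcal V(H)\ge2d$.

**Example 4: a hypothesis on the speeds is needed in Theorem 3.** Let $H_0(x)=\operatorname{diag}(e^{\sin x},e^{-\sin x})$ and
$$H(t)=\mathbf 1_2\oplus\frac1{1+t}H_0(\log(1+t)).$$
The Weyl function of $H$ is unique, since $\int_0^\infty\nu_{\min}(H)=\infty$. The second summand is a reparametrization of $H_0$. By periodicity, the terms of $\mathcal S(H_0)$ are bounded below by a positive constant. So $\mathcal K_H=\mathcal K_{H_0}=\infty$.

On the other hand, $\sigma=1$. For $I=[a,b]$ with $b-a\le2$, use $Q=\mathbf 1_2\oplus H_0(\log(1+a))$ in (2.1). This gives $D(I)\le C\int_I(1+t)^{-3}dt$, so $\mathcal S(H)$ and $\mathcal V(H)$ are finite. Theorem 2 still applies to such Hamiltonians, but we do not obtain an explicit local criterion for them.
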